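\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\title[The sum of a small prime and an almost prime]{Explicit results on the sum of a small prime and an almost prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every real $k\geq 1$, every even integer $N\geq 4$ is the sum of a prime $p\leq 100kN^{1/k}$ and a number with at most $k+3\log\log(40k)+10$ prime factors. For large $k$ we lower this to $k+O(\log\log\log k)$. When the prime is unrestricted, five prime factors suffice for every even $N\geq4$. None of the proofs uses the generalised Riemann hypothesis.
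\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. R\'enyi \cite{Renyi} showed in 1948 that there is a constant $K$ such that each even $N\geq4$ admits a prime $p$ with $\Omega(N-p)\leq K$. Goldbach's conjecture asserts that $K=1$ works, and has been checked up to $4\cdot10^{18}$ \cite{OHP}. Chen \cite{Chen} obtained $K=2$ for large $N$. For the full range of $N$, Johnston and Starichkova proved the following.

\begin{theorem}[{\cite{JS}}]\label{JSthm}
R\'enyi's theorem holds with $K=395$. Under the Generalised Riemann Hypothesis (GRH), it holds with $K=31$.
\end{theorem}

Very recently, Li and Shen \cite{LS1,LS2} gave a computer-assisted proof that $K=2$ is admissible, which was refined in \cite{GLLSY}. The argument in \cite{LS2} takes GRH as an input, citing a formal proof announced by Alp\"oge in November 2026. Granting that input, nothing short of Goldbach's conjecture would lower $K$ again.

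Our main aim is to strengthen Theorem \ref{JSthm} in another direction, by requiring the prime to be small while keeping every even $N$.

\begin{theorem}\label{smallthm}
Let $N\geq4$ be even and let $k\geq1$ be real. There is a prime $p\leq N-2$ with
\begin{equation*}
p\leq 100kN^{1/k}\qquad\text{and}\qquad \Omega(N-p)\leq k+3\log\log(40k)+10.
\end{equation*}
\end{theorem}

For example, $K=395$ is attained with a prime $p\leq 37900N^{1/379}$, and $K=31$ is attained, without GRH, with a prime $p\leq1600N^{1/16}$. For large $k$ the second term can be made smaller still.

\begin{theorem}\label{asymthm}
There is an absolute constant $C$ such that Theorem \ref{smallthm} holds with the bound $\Omega(N-p)\leq k+C\log\log\log(40k)$.
\end{theorem}

When the prime is unrestricted, the method gives the following.

\begin{theorem}\label{fivethm}
For every even $N\geq4$ there is a prime $p\leq N-2$ with $\Omega(N-p)\leq5$.
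\end{theorem}

This conclusion is weaker than that of Li and Shen. However, its proof does not use GRH, or any recently announced zero-free region, and the best value we know of that was obtained without such an input is $395$.

To our knowledge, Theorems \ref{smallthm} and \ref{asymthm} are new even under GRH, and Theorem \ref{asymthm} is new even when $N$ is large in terms of $k$. Earlier work on small prime summands treats large $N$ only. Cai \cite{Cai} proved Chen's theorem with $p\leq N^{0.95}$; see \cite{RLi} for three prime factors. For $p\leq N^{1/k}$, Richert's weighted sieve \cite{Richert} and the Bombieri--Vinogradov theorem give $2k+O(1)$ prime factors. If $p$ may be any \emph{integer} up to $N^{1/k}$, the weighted sieve gives $k+O(1)$, and we know of no smaller leading term. Theorem \ref{asymthm} thus shows that making the small summand prime costs only $O(\log\log\log k)$ further factors.

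We combine Richert's weights with a two-dimensional upper bound sieve. This idea is due to Irving \cite{Irving}, who used it to find values $f(p)$ of an irreducible polynomial with $\deg f+O(\log\deg f)$ prime factors. We save one logarithm by lowering the sifting limit, and another by forcing $N-p$ to have a few small prime factors in widely separated ranges. The advantage for explicit work is that primes in progressions are needed only for a single lower bound, with a low sifting limit. As in Helfgott's work \cite{Helfgott}, small conductors are covered by Platt's computation \cite{Platt} and larger ones by bilinear estimates.

The paper is arranged as follows. Section \ref{sectnot} fixes notation, and Section \ref{sectpre} contains the weights and the upper bound sieve. The lower bound is established in Section \ref{sectlow}. We deduce Theorems \ref{fivethm} and \ref{smallthm} in Section \ref{sectexp}, and prove Theorem \ref{asymthm} in Section \ref{sectasym}. Section \ref{sectimp} discusses what remains open.

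\section{Notation and setup}\label{sectnot}
The letters $p$, $q$ and $\ell$ always denote primes, and $N$ is even. For parameters $x,y,z>1$ we write
\begin{equation*}
L=\log x,\qquad Y=\log y,\qquad \eta=\log z.
\end{equation*}
For each odd $\ell$, fix a class $a_\ell\not\equiv0\pmod\ell$, taking $a_\ell\equiv N$ whenever $\ell\nmid N$. Define
\begin{gather*}
P=\prod_{3\leq\ell\leq z}\ell,\qquad V(z)=\prod_{3\leq\ell\leq z}\Big(1-\frac1{\ell-1}\Big),\qquad s(z)=\sum_{3\leq\ell\leq z}\frac{\log\ell}{\ell-1},\\
\mathcal S(x,z)=\{\sqrt x<p\leq x:\ p\not\equiv a_\ell\ (\mathrm{mod}\ \ell)\text{ for all }\ell\mid P\}.
\end{gather*}
If $2\leq z\leq\sqrt x$ and $p\in\mathcal S(x,z)$, then $N-p$ has no prime factor up to $z$. The length of an interval $I$ is $|I|$. A starred sum runs over primitive characters, and $\theta$ and $\psi$ are Chebyshev's functions.

We smooth with $w(t)=t(1-t)^6$ on $[0,1]$, extended by zero. Its maximum is $w(1/7)<0.05666$, and its Mellin transform is
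\begin{equation*}
\widehat w(s)=\frac{720}{(s+1)(s+2)\cdots(s+7)}.
\end{equation*}
Finally, we put
\begin{equation*}
X=\widehat w(1)x=\frac x{56},\qquad \Psi(\chi)=\sum_n\Lambda(n)\chi(n)w(n/x),\qquad R=4\cdot10^5.
\end{equation*}

\section{Some preliminary results}\label{sectpre}
We use the classical constants
\begin{equation*}
\sum_p\frac1{p(p-1)}=0.77315\ldots,\quad\sum_p\frac{\log p}{p(p-1)}=0.75536\ldots,\quad\sum_p\frac1{(p-1)^2}=1.375064\ldots.
\end{equation*}
The last of these gives $\sum_{p\geq37}(p-1)^{-2}<0.0064$. Let $M_0=0.26149\ldots$ be the Meissel--Mertens constant.

\begin{lemma}\label{primelem}
The following hold for $t>1$.
\begin{enumerate}
\item[(a)] $\pi(t)<1.26t/\log t$, and $\pi(t)>t/\log t$ if $t\geq17$.
\item[(b)] $\psi(t)<1.04t$, $\ \psi(t)-\theta(t)<1.43\sqrt t$, $\ \theta(t)<1.0012t$, and\\ $|\theta(t)-t|\leq0.0014t+1.4\cdot10^6$.
\item[(c)] $-0.0015\leq\sum_{p\leq t}1/p-\log\log t-M_0\leq0.0015+2/(\sqrt t\log t)$.
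\item[(d)] $1/(V(t)\log t)$ is at least $1.185$ if $t\geq3$, at least $1.264$ if $t\geq5$, and at most $1.475$ if $t\geq36$.
\item[(e)] $s(t)\leq\log t+0.07$ if $t\geq2$, and $s(t)\leq\log t-0.99$ if $t\geq36$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from \cite[(3.5), (3.6), Theorems 12 and 13]{RS62} and \cite[Theorem 6]{RS75}, and (c) from \cite[Theorems 5 and 20]{RS62}. By \cite[Theorems 8 and 23]{RS62},
\begin{equation*}
0.9985\leq\frac1{e^\gamma\log t}\prod_{p\leq t}\frac p{p-1}\leq1+\max\Big(0.0015,\frac2{\sqrt t\log t}\Big).
\end{equation*}
This gives (d), since
\begin{equation*}
\frac1{V(t)}=\frac12\prod_{p\leq t}\frac p{p-1}\prod_{3\leq\ell\leq t}\frac{(\ell-1)^2}{\ell(\ell-2)}
\end{equation*}
and the last product increases to $1.51478\ldots$. For (e), use that $\sum_{p\leq t}\log p/p$ is less than $\log t$, and less than $\log t-1.3325+1/\log t$ if $t\geq32$ \cite[(3.23), (3.24)]{RS62}.
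\end{proof}

The next lemma combines Richert's weights with Erd\H os's device of discarding one term for each prime.

\begin{lemma}\label{weightlem}
Let $\mathcal T$ be a set of $Z>\pi(y)$ primes $p\leq N-2$ lying in an interval $I$, and let $Z_n=\#\{p\in\mathcal T:n\mid N-p\}$. Then some $p\in\mathcal T$ satisfies
\begin{equation*}
\Omega(N-p)\leq\frac{\log(N-2)}Y+\frac1{Z-\pi(y)}\sum_{\substack{q\leq y\\q\nmid N}}\Big(1-\frac{\log q}Y\Big)\sum_{j\geq1}\min\Big(Z_{q^j},\frac{|I|}{q^j}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
For each $q\leq y$, discard one $p\in\mathcal T$ for which the power of $q$ in $N-p$ is largest. At most $\max(Z_{q^j}-1,0)\leq|I|/q^j$ of the remaining primes have $q^j\mid N-p$, and none do if $q\mid N$. Now average
\begin{equation*}
\Omega(n)\leq\frac{\log n}Y+\sum_{\substack{q^j\mid n\\q\leq y}}\Big(1-\frac{\log q}Y\Big)
\end{equation*}
over the remaining $n=N-p$.
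\end{proof}

We also need an upper bound sieve. Its second part is a variance estimate in the spirit of Bombieri and Davenport, proved with Selberg's pseudo-characters (cf.\ \cite{Bombieri}).

\begin{lemma}\label{upperlem}
Let $2\leq z\leq\sqrt x$, let $I\subseteq(0,x]$ be an interval, and let $n$ be $1$ or a power of a prime exceeding $z$. Let $Z$ count the elements of $\mathcal S(x,z)\cap I$ in a reduced class $b$ modulo $n$. Put $H=|I|/n+1$, and suppose that $B=\log(H/6)-2s(z)$ is positive. Then
\begin{equation}\label{uppereq}
Z\leq\frac{2(|I|+n)V(z)}{\varphi(n)B}.
\end{equation}
If $n=1$, and $Z/(q-1)+\Delta_q$ of these primes are congruent to $a_q$ modulo $q$, then
\begin{equation}\label{vareq}
\sum_{z<q\leq e^{B/2}}q\Big(1-\frac{2\log q}B\Big)\Delta_q^2\leq\frac{2HV(z)Z}B-Z^2.
\end{equation}
\end{lemma}
\begin{proof}
Write the primes as $b+nm$, with $b=0$ if $n=1$, and let $S(\alpha)=\sum_me^{2\pi im\alpha}$. Put $\xi=\sqrt{2H/3}\leq\sqrt x$. The weighted large sieve \cite[Theorem 1]{MV} gives
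\begin{equation}\label{MVeq}
\sum_{d\leq\xi}\frac1{1+d/\xi}\sum_{\substack{a\bmod d\\(a,d)=1}}|S(a/d)|^2\leq HZ.
\end{equation}
For $\ell\leq\xi$ with $\ell\nmid n$, the integers $m$ avoid two classes modulo $\ell$ if $\ell\mid P$, and one class otherwise. Put $g(\ell)=2/(\ell-2)$ if $\ell\mid P$ and $g(\ell)=1/(\ell-1)$ otherwise, and extend $g$ multiplicatively, supported on square-free integers.

Let $u_\ell$ equal $-g(\ell)^{-1/2}$ on the avoided classes and $g(\ell)^{1/2}$ elsewhere, and set $u_d=\prod_{\ell\mid d}u_\ell$. If $n=1$ and $q>z$, also set
\begin{equation*}
v_q(m)=c_q\Big(1_{m\equiv a_q\,(q)}-\frac{1_{q\nmid m}}{q-1}\Big),\qquad c_q^2=\frac{q(q-1)}{q-2}.
\end{equation*}
Each $u_\ell$ and $v_q$ has mean $0$ and mean square $1$, and $v_q$ is orthogonal to $u_q$. So, for square-free $d$, the function $u_d$ and the functions $v_qu_{d/q}$ with $q\mid d$ are orthonormal combinations of the $e^{2\pi iam/d}$ with $(a,d)=1$. By Bessel's inequality, the inner sum in \eqref{MVeq} is at least $g(d)Z^2$ when $(d,n)=1$. When $n=1$ and $d$ is square-free, it is at least
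\begin{equation*}
g(d)Z^2+\sum_{q\mid d,\ q>z}c_q^2g(d/q)\Delta_q^2.
\end{equation*}

For $\ell\mid P$ we have $g(\ell)=\frac1{\ell-1}+\frac\ell{(\ell-1)(\ell-2)}$. Recall the standard inequality $\sum_{d\leq t,(d,f)=1}\mu^2(d)/\varphi(d)\geq(\varphi(f)/f)\log t$. For $(f,P)=1$ and $t>0$ it follows that
\begin{equation*}
\sum_{\substack{d\leq t\\(d,f)=1}}g(d)\geq\frac{\varphi(f)}f\sum_{e\mid P}\frac{\log(t/e)}{\prod_{\ell\mid e}(\ell-2)}=\frac{\varphi(f)}f\cdot\frac{\log t-s(z)}{V(z)}.
\end{equation*}
Integrate this against the probability measure with density $T/(T+t)^2$ on $(0,T)$ and mass $1/2$ at $T$. Under this measure $\log t$ has mean $\log(T/2)$, so
\begin{equation*}
\sum_{\substack{d\leq T\\(d,f)=1}}\frac{g(d)}{1+d/T}\geq\frac{\varphi(f)}f\cdot\frac{\log(T/2)-s(z)}{V(z)}.
\end{equation*}
We apply this with $(T,f)=(\xi,n)$ and $(\xi/q,q)$. Both claims follow, since $\log(\xi/2)-s(z)=B/2$ and $c_q^2\varphi(q)/q\geq q$.
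\end{proof}

\section{A lower bound for $\mathcal S(x,z)$}\label{sectlow}
Throughout this section we assume that
\begin{equation}\label{range}
L\geq42\qquad\text{and}\qquad36\leq z\leq\max(36,x^{1/36}).
\end{equation}

\begin{proposition}\label{lowerprop}
There is an interval $I\subseteq(0,x]$ with $|I|\geq0.06x$ and
\begin{equation*}
\#(\mathcal S(x,z)\cap I)\geq\frac45\cdot\frac{(|I|+1)V(z)}L.
\end{equation*}
\end{proposition}

Summing the sieve remainders in absolute value would lose a factor of order $L^2$. We avoid this by expanding the sieve in primitive characters and bounding each coefficient.

\subsection{The sieve and its coefficients}
Choose an integer $a$ with $a\equiv a_\ell\pmod\ell$ for all $\ell\mid P$. Set
\begin{equation*}
D=\begin{cases}R,&z<37,\\x^{1/6},&z\geq37\text{ and }L\leq400,\\x^{5/24},&z\geq37\text{ and }L>400.\end{cases}
\end{equation*}

\begin{lemma}\label{sievelem}
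There are real numbers $\lambda_d$, supported on the divisors $d\leq D$ of $P$, such that $\sum_{d\mid n-a}\lambda_d\leq1_{(n-a,P)=1}$ for all $n$, and with the following property. For $r\mid P$, put
\begin{equation*}
c(r)=\sum_{d\equiv0\,(r)}\frac{\lambda_d}{\varphi(d)},\qquad\kappa(r)=\frac{\varphi(r)|c(r)|}{V(z)}.
\end{equation*}
Then $c(1)\geq0.916V(z)$ and $\kappa(r)\leq1.31\prod_{\ell\mid r}\kappa_\ell$, where $\kappa_3=2$, $\kappa_5=4/3$, and $\kappa_\ell=3/2$ for $\ell\geq7$.
\end{lemma}
\begin{proof}
We use the Brun--Hooley sieve \cite{FH}. For $j\geq0$, let $\mathcal P_j$ consist of the primes $\ell\geq7$ in $(z^{2^{-j-1}},z^{2^{-j}}]$, and let $V_j=\prod_{\ell\in\mathcal P_j}(1-\frac1{\ell-1})$. If $z^{2^{-j}}\geq36$, then Lemma \ref{primelem}(d) gives $1/V_j<2.334$. Otherwise $1/V_j\leq V(5)/V(36)<2$. Hence $\sum_{\ell\in\mathcal P_j}1/(\ell-1)\leq\log(1/V_j)<0.85$.

Take $k_0=2$ and $k_j=\max(4,2j-2)$ for $j\geq1$. If exactly $t$ primes of $\mathcal P_j$ divide $n-a$, put
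\begin{equation*}
\alpha_j=\sum_{i=0}^{k_j}(-1)^i\binom ti,\qquad\beta_j=\binom t{k_j+1}.
\end{equation*}
Then $1_{t=0}\leq\alpha_j\leq1_{t=0}+\beta_j$, so that
\begin{equation*}
1_{(n-a,15)=1}\Big(\prod_j\alpha_j-\sum_j\beta_j\prod_{i\neq j}\alpha_i\Big)\leq1_{(n-a,P)=1}.
\end{equation*}
We define $\lambda_d$ by expanding the left side as a sum over divisors of $n-a$.

Suppose that $\lambda_d\neq0$. If $z<37$, then $d\leq15\cdot31\cdot29\cdot23<R$. If $L\leq400$, then $z<17^4$, and so $d\leq15z^5\prod_{7\leq\ell\leq z^{1/4}}\ell\leq z^6$. In general, let $J$ be least with $z^{2^{-J}}<7$. Then $\mathcal P_J$ is empty and $z^{k_J2^{-J}}\geq49>15$. Since $\sum_jk_j2^{-j}=6.5$, we obtain $d\leq z^{7.5}$. Thus $d\leq D$ in all cases.

Next fix $r$ and $j$, and suppose that $i$ primes of $\mathcal P_j$ divide $r$, with product $r_j$. Let $e_m$ be the $m$th elementary symmetric function of the numbers $1/(\ell-1)$ with $\ell\in\mathcal P_j$ and $\ell\nmid r$. Let $T_m=e_0-e_1+\cdots+(-1)^me_m$, and take $e_m=T_m=0$ for $m<0$. Up to a factor $\pm1/\varphi(r_j)$, the factors contributed to $c(r)$ by $\alpha_j$, $\beta_j$ and $\alpha_0-\beta_0$ are $T_{k_j-i}$, $e_{k_j+1-i}$ and $T_{3-i}$ respectively.

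The $e_m$ decrease for $m\geq0$, so $0\leq T_m\leq1$. For $m\geq0$ we also have
\begin{equation*}
0\leq(-1)^m(T_m-T_\infty)\leq e_{m+1},\qquad T_\infty\leq1.2^iV_j,\qquad e_m\leq\tau_mV_j,
\end{equation*}
where $\tau_m=2.34\cdot0.85^m/m!$. Numerically, $\tau_2<0.85$, $\tau_3<0.24$, $\tau_4<0.051$ and $\sum_{j\geq1}\tau_{k_j+1}<0.0262$. When $r=1$ we have $T_\infty=V_j$, and therefore
\begin{equation*}
\frac{c(1)}{V(z)}\geq1-\tau_4-(1+\tau_3)\sum_{j\geq1}\tau_{k_j+1}>0.916.
\end{equation*}

For general $r$, the number $\kappa(r)$ is at most the product of $\prod_{\ell\mid(r,15)}\kappa_\ell$, the factor $\max(T_{3-i},T_{2-i})/V_0$ for $j=0$, and the factors $(T_{k_j-i}+e_{k_j+1-i})/V_j$ for $j\geq1$. These factors have the following upper bounds.
\begin{equation*}
\begin{array}{c|ccccc}
&i=0&i=1&i=2&i=3&i\geq4\\\hline
j=0&1+\tau_3&1.2+\tau_3&2.34&2.34&0\\
j\geq1&1+2\tau_{k_j+1}&1.2+2\tau_4&1.44+2\tau_3&2.34+\tau_2&4.68
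\end{array}
\end{equation*}
The first row is at most $1.24\cdot1.5^i$, and the second is at most $(1+2\tau_{k_j+1})1.5^i$. Finally, $1.24e^{0.0524}<1.31$.
\end{proof}

We set $\kappa(r)=0$ for $r\nmid P$ and record two consequences:
\begin{equation}\label{kappaeq}
\sum_{r\leq Q}\kappa(r)\leq1.31Q(1+\log Q),\qquad\frac{\kappa(r)}{\varphi(r)}\leq3.84r^{-5/6}\Big(\frac r{\varphi(r)}\Big)^{1/2}.
\end{equation}
The first holds because $\kappa_\ell\leq2$. For the second, $\kappa_\ell(1-1/\ell)^{-1/2}\ell^{-1/6}$ exceeds $1$ only for $\ell\leq13$, and its product over $3\leq\ell\leq13$ is less than $2.93$.

\subsection{Characters of small conductor}
We need three results on the non-trivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$, where $\chi$ is primitive of conductor $r>1$.
\begin{enumerate}
\item[(Z1)] If $r\leq R$ is odd and $|\gamma|\leq200+3.75\cdot10^7/r$, then $\beta=1/2$ \cite{Platt}. This covers $|\gamma|\leq290$.
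\item[(Z2)] For $T\geq1$, at most $\frac T\pi\log\frac{rT}{2\pi e}+0.247\log(rT)+6.894$ zeros have $|\gamma|\leq T$ \cite{BMOR}. For $T\geq10$ this is at most $\frac T2\log(rT)$.
\item[(Z3)] We have $\beta\leq1-1/(9.646\log\max(r,r|\gamma|,10))$ unless $\rho$ and $\chi$ are both real. Real zeros of distinct real primitive characters with conductors $r_1$ and $r_2$ cannot both exceed $1-1/(3.23\log\max(r_1r_2,13))$ \cite[Theorems 1 and 2]{McCurley}.
\end{enumerate}

\begin{lemma}\label{zerolem}
Let $\chi$ be primitive of conductor $r$, with $1<r\leq x$. Suppose that $T\geq10$ and that $\beta\leq\sigma$ for all zeros with $|\gamma|\leq T$. Then
\begin{equation*}
\frac{|\Psi(\chi)|}X\leq41x^{\sigma-1}\log(10r)+\frac{23520(\log(rT)+1/6)}{T^6}+\frac{56}x.
\end{equation*}
\end{lemma}
\begin{proof}
Move the Mellin integral for $\Psi(\chi)$ to the line $s=-1/2+it$. There the functional equation gives $|L'/L(s,\chi)|\leq\log r+2|t|+5$. The new integral and the possible trivial zero at $0$ contribute less than $1$ in total, so $|\Psi(\chi)|\leq\sum_\rho|\widehat w(\rho)|x^\beta+1$.

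Now $56|\widehat w(\rho)|\leq\min(8,8!/|\gamma|^7)$, and by (Z2),
\begin{equation*}
\sum_{|\gamma|>T}\frac{8!}{|\gamma|^7}\leq\frac72\cdot8!\int_T^\infty\frac{\log(rt)}{t^7}\,dt=\frac{23520(\log(rT)+1/6)}{T^6}.
\end{equation*}
Splitting at height $10$ instead shows that $56\sum_\rho|\widehat w(\rho)|\leq41\log(10r)$. The lemma follows.
\end{proof}

\subsection{Characters of large conductor}
In this subsection $L\geq129$ and $U=x^{2/7}$. We use Vaughan's identity with the weights of Barban and Vehov \cite{BV}. Let $f(v)$ be $1$ for $v\leq2L/7$, zero for $v\geq3L/7$, and linear in between. Put $\varrho(d)=\mu(d)f(\log d)$. Let $b(1)=0$ and $b(n)=\sum_{d\mid n}\varrho(d)$ for $n>1$, so that $b(n)=0$ for $n\leq U$. Then
\begin{equation}\label{vaughan}
\Lambda=\big(\Lambda_{\leq U}+\varrho*\log-\varrho*\Lambda_{\leq U}*1\big)-\Lambda_{>U}*b.
\end{equation}
Write $\Psi=\Psi_1-\Psi_2$ for the corresponding decomposition. The next lemma follows the approach of \cite{RZ}.

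\begin{lemma}\label{normlem}
We have
\begin{equation*}
\sum_{n>U}\frac{\Lambda(n)^2}{n^{1+2/L}}\leq0.233L^2,\qquad\sum_{p>U}\frac{\log p}{p^{1+2/L}}\leq0.2871L,\qquad\sum_n\frac{b(n)^2}{n^{1+2/L}}\leq18.3.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{primelem}(b) and partial summation, the first two sums are at most $1.04e^{-4/7}(2L/7+11L^2/28)$ and $1.0012e^{-4/7}(1+L/2)$ respectively.

For the third, let $\varepsilon=2/L$. Selberg's diagonalisation bounds the sum by
\begin{equation*}
\zeta(1+\varepsilon)\sum_{m\leq x^{3/7}}\frac{\mu^2(m)}{m^2}\prod_{\ell\mid m}\frac{\ell^{1+\varepsilon}-1}{\ell^{2\varepsilon}}\Big(\sum_{(d,m)=1}\frac{\mu(d)}d\Phi_m(\log d)\Big)^2,
\end{equation*}
where $\Phi_m(v)=e^{-\varepsilon v}f(v+\log m)$. The product over $\ell$ is at most $\varphi(m)$. For $v\geq0$ we have $\Phi_m(v)=\int_{(0,\infty)}\max(t-v,0)\,d\Phi_m'(t)$. If $m<U$, the measure $d\Phi_m'$ has total mass $2/L$, and is positive apart from one atom of size at most $7/L$. If $m\geq U$, it is positive with mass at most $9/L$. So its positive and negative parts always have mass at most $9/L$ each.

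Ramar\'e \cite{Ram15} (see also \cite[Lemma 3.1]{RZ}) proved that
\begin{equation*}
0\leq\sum_{\substack{d\leq t\\(d,m)=1}}\frac{\mu(d)}d\log\frac td\leq1.00303\frac m{\varphi(m)}.
\end{equation*}
The inner sum above is therefore at most $1.00303(9/L)m/\varphi(m)$ in absolute value. Since $\sum_{m\leq t}\mu^2(m)/\varphi(m)\leq\log t+1.4709$ \cite[Lemma 3.5]{Ram95}, we arrive at
\begin{equation*}
\Big(\frac L2+1\Big)\frac{81\cdot1.00303^2}{L^2}\Big(\frac{3L}7+1.4709\Big)<18.3.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{bilinlem}
If $\chi$ is primitive of conductor $r>R$, then
\begin{equation}\label{typeone}
|\Psi_1(\chi)|\leq0.08Lr^{3/2}x^{3/7}.
\end{equation}
Moreover, with $E=L/7-\log(3L^3)\geq2.75$, the sum
\begin{equation*}
\Sigma(Q)=\frac1X\sum_{r\leq Q}\Big(\frac r{\varphi(r)}\Big)^{1/2}\sumstar_{\chi\bmod r}|\Psi_2(\chi)|
\end{equation*}
satisfies
\begin{equation}\label{typetwo}
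\Sigma(Q)\leq7.5L+\frac{5.62LQ^2}U\qquad\text{and}\qquad\Sigma(L^3)\leq\frac{4.7L}{\sqrt E}.
\end{equation}
\end{lemma}
\begin{proof}
The first term of \eqref{vaughan} contributes at most $1$. By the P\'olya--Vinogradov inequality and partial summation, the second contributes at most $0.17Lx^{3/7}\sqrt r\log r$. The total variation of $w'$ on $\mathbb R$ is less than $2.38$, so Poisson summation gives
\begin{equation*}
\Big|\sum_n\chi(n)w(dn/x)\Big|\leq\frac1{\sqrt r}\sum_{h\neq0}\frac{2.38d}x\Big(\frac r{2\pi h}\Big)^2\leq\frac{r^{3/2}d}{5x}.
\end{equation*}
As $(\varrho*\Lambda_{\leq U})(d)$ is supported on $d\leq x^{5/7}$ and bounded by $\log d$, the third term contributes at most $0.072Lr^{3/2}x^{3/7}$. This proves \eqref{typeone}.

For $\Psi_2$ we integrate along $\Re s=1+1/L$, where
\begin{equation*}
56|\widehat w(s)|\leq\prod_{j=2}^8\Big(1+\frac{t^2}{j^2}\Big)^{-1/2}\leq\frac4{4+t^2},\qquad t=\Im s.
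\end{equation*}
For a sequence $\alpha$, put $\widetilde\alpha(n)=\alpha(n)n^{-1-1/L}$. As in Gallagher's lemma \cite{Gallagher}, Plancherel's theorem gives
\begin{equation*}
\|\alpha\|_\chi^2:=\frac1{2\pi}\int_{\mathbb R}\Big|\sum_n\frac{\widetilde\alpha(n)\chi(n)}{n^{it}}\Big|^2\frac{4\,dt}{4+t^2}=4\int_0^\infty\Big|\sum_{n\leq u}\widetilde\alpha(n)\chi(n)\frac{n^2}{u^2}\Big|^2\frac{du}u.
\end{equation*}
Thus $|\Psi_2(\chi)|\leq eX\|\Lambda_{>U}\|_\chi\|b\|_\chi$. Suppose that $\alpha$ is supported on $n>U$. Applying the large sieve, with constant $u+Q^2$, inside the last integral yields
\begin{equation}\label{hybrid}
\sum_{r\leq Q}\frac r{\varphi(r)}\sumstar_{\chi\bmod r}\|\alpha\|_\chi^2\leq\sum_n|\widetilde\alpha(n)|^2\Big(\frac{4n}3+Q^2\Big)\leq\Big(\frac43+\frac{Q^2}U\Big)\sum_n\frac{|\alpha(n)|^2}{n^{1+2/L}}.
\end{equation}
The first bound in \eqref{typetwo} now follows from Lemma \ref{normlem} and Cauchy--Schwarz.

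For the second, take $Q=L^3$, so that $Q^2/U=e^{-2E}/9<0.0005$. The Bombieri--Davenport inequality \cite[Th\'eor\`eme 8]{Bombieri} states that
\begin{equation*}
\sum_{r\leq Q'}\log\frac{Q'}r\sumstar_{\chi\bmod r}\Big|\sum_{n\leq u}c_n\chi(n)\Big|^2\leq(u+Q'^2)\sum_{n\leq u}|c_n|^2,
\end{equation*}
provided that $c_n=0$ whenever $n$ has a prime factor up to $Q'$. We apply it inside the integral for $\|\Lambda_{>U}\|_\chi^2$, with $Q'=\sqrt u/3$, to the terms in which $n$ is a prime exceeding $Q'$. Summed over $r\leq Q$ and $\chi$, these give at most
\begin{equation*}
\frac{40}{27}\sum_{p>U}\frac{\log^2p}{p^{1+2/L}\log(\sqrt p/(3Q))}\leq\frac{40}{27}\cdot\frac{2L}{7E}\cdot0.2871L<0.1216\frac{L^2}E.
\end{equation*}
In the other terms, either $n$ is a prime and $u\geq9n^2$, or $n$ is a higher prime power. By the argument for \eqref{hybrid} and Lemma \ref{primelem}(b), they give at most
\begin{equation*}
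1.34\Big(\frac{0.233L^2}{U^3}+\frac{2.86(1+\log U)}{\sqrt U}\Big)<2\cdot10^{-6}.
\end{equation*}
Minkowski's inequality now shows that $\sum_{r\leq Q}\sum^*_\chi\|\Lambda_{>U}\|_\chi^2\leq0.122L^2/E$. Using \eqref{hybrid} for $b$, we conclude that
\begin{equation*}
\Sigma(L^3)\leq e\,(0.122\cdot1.334\cdot18.3)^{1/2}L/\sqrt E<4.7L/\sqrt E.\qedhere
\end{equation*}
\end{proof}

\subsection{Completing the lower bound}
\begin{lemma}\label{errorlem}
Under \eqref{range}, we have
\begin{equation*}
\frac1X\sum_{1<r\leq D}\frac{\kappa(r)}{\varphi(r)}\sumstar_{\chi\bmod r}|\Psi(\chi)|\leq0.105.
\end{equation*}
\end{lemma}
\begin{proof}
For odd $r\leq R$, (Z1) and Lemma \ref{zerolem} give $|\Psi(\chi)|/X\leq624x^{-1/2}+7.5\cdot10^{-10}$. If $z<37$, then $\sum_r\kappa(r)\leq1.31\cdot7\cdot2.5^8<14000$, and the whole sum is less than $0.007$.

So let $z\geq37$, which forces $L>129$. By \eqref{kappaeq}, $\sum_{r\leq R}\kappa(r)<7.3\cdot10^6$, so the conductors $r\leq R$ again contribute less than $0.007$. It remains to bound the contribution of $r>R$ by $0.098$.

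Let $Q_1=L^3$ if $L\leq8000$, and $Q_1=L^2$ otherwise. By \eqref{kappaeq} and \eqref{typeone}, the sums $\Psi_1$ with $R<r\leq D$ contribute at most
\begin{equation*}
\mathcal E_1=1.3L^2D^{5/2}x^{-4/7}.
\end{equation*}
By \eqref{kappaeq}, \eqref{typetwo} and partial summation, the sums $\Psi_2$ with $Q_1<r\leq D$ contribute at most $\mathcal E_2+\mathcal E_3$, where
\begin{equation*}
\mathcal E_2=28.8LQ_1^{-5/6},\qquad\mathcal E_3=37LD^{7/6}x^{-2/7}.
\end{equation*}

Now consider $R<r\leq Q_1$. If $L\leq8000$, the sums $\Psi_2$ contribute at most
\begin{equation*}
\mathcal E_4=3.84R^{-5/6}\cdot4.7L/\sqrt E.
\end{equation*}
We have $L/\sqrt E\leq78$ on $[129,400]$ and $L/\sqrt E\leq240$ on $[400,8000]$. Indeed, $E-L^2/78^2$ and $E-L^2/240^2$ are concave on the respective intervals and positive at the endpoints.

If $L>8000$, we bound $\Psi$ itself by Lemma \ref{zerolem} with $T=L/7$. By (Z3), we may take $\sigma=1-1/(9.646\log(L^3/7))$ for all but at most one character. These characters contribute at most
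\begin{equation*}
1.31L^2(1+2\log L)\Big(41e^{(\sigma-1)L}\log(10L^2)+\frac{23520(\log(L^3/7)+1/6)}{(L/7)^6}+\frac{56}x\Big).
\end{equation*}
This is decreasing in $L$, and less than $0.0058$ at $L=8000$. For the remaining character we use the trivial bound $|\Psi(\chi)|\leq1.01X$ (see \eqref{mainterm} below). Since $r/\varphi(r)\leq\sqrt r$ for odd $r$, it contributes at most $1.01\cdot3.84R^{-7/12}<0.0022$. In this range we therefore put $\mathcal E_4=0.008$.

In each of the following ranges, $\mathcal E_1$, $\mathcal E_2$ and $\mathcal E_3$ decrease with $L$. This gives the upper bounds
\begin{equation*}
\begin{array}{c|cccc}
&\mathcal E_1&\mathcal E_2&\mathcal E_3&\mathcal E_4\\\hline
129<L\leq400&0.0001&0.0197&0.0368&0.0303\\
400<L\leq8000&0.0004&0.0036&0.0006&0.0930\\
L>8000&0.0001&0.0720&0.0001&0.0080
\end{array}
\end{equation*}
and each row sums to less than $0.098$.
\end{proof}

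\begin{proof}[Proof of Proposition \ref{lowerprop}]
Since $\int_0^1t|w'(t)|\,dt<0.0341$, Lemma \ref{primelem}(b) and partial summation give
\begin{equation}\label{mainterm}
\Big|\sum_n\Lambda(n)w(n/x)-X\Big|\leq0.003X.
\end{equation}
For $(n,P)=1$, orthogonality of characters shows that
\begin{equation*}
1_{(n-a,P)=1}\geq\sum_{d\mid n-a}\lambda_d=\sum_{r\mid P}c(r)\sumstar_{\chi\bmod r}\overline\chi(a)\chi(n).
\end{equation*}
Multiply by $\Lambda(n)w(n/x)$ and sum over $(n,P)=1$. On the right, restoring the terms with $(n,P)>1$ changes each character sum by at most $zL$. As $D\leq x^{1/3}$ and $z\leq x^{1/6}$, the total cost is less than $10^{-4}V(z)X$, by \eqref{kappaeq}. On the left, higher prime powers and primes up to $\sqrt x$ contribute at most $\sqrt x<10^{-4}V(z)X$. Lemmas \ref{sievelem} and \ref{errorlem} therefore give
\begin{equation}\label{smoothlow}
L\sum_{p\in\mathcal S(x,z)}w(p/x)\geq(0.916\cdot0.997-0.1052)V(z)X>0.808V(z)X.
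\end{equation}

To remove the smoothing, write $w=\int_0^{w(1/7)}1_{J_h}\,dh$, where $J_h=\{t:w(t)>h\}$ is an interval. For $h\leq0.055$ we have $J_h\supseteq[0.115,0.175]$. Enlarge each $J_h$ shorter than $0.06$ to a subinterval of $(0,1]$ of that length. This increases $\int|J_h|\,dh$ from $1/56$ to at most $1.006/56$. By \eqref{smoothlow}, one of the intervals $I=xJ_h$ then contains at least $0.803|I|V(z)/L$ elements of $\mathcal S(x,z)$, which suffices.
\end{proof}

\section{The explicit results}\label{sectexp}
Whenever \eqref{range} holds, we take $I$ from Proposition \ref{lowerprop} and put $\mathcal T=\mathcal S(x,z)\cap I$. We define $Z$ and $Z_n$ as in Lemma \ref{weightlem}, so that $Z_q=0$ for $q\leq z$. Since $|I|\geq0.06x$, the quantity $B$ in Lemma \ref{upperlem} satisfies
\begin{equation}\label{Beq}
B\geq\log\frac x{100n}-2s(z)\geq L-2.63-2\eta-\log n.
\end{equation}
We first dispose of repeated prime factors.

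\begin{lemma}\label{powerlem}
Under \eqref{range}, we have
\begin{equation*}
\sum_{q>z,\ q\nmid N}\ \sum_{j\geq2}\min\Big(Z_{q^j},\frac{|I|}{q^j}\Big)\leq0.07Z.
\end{equation*}
\end{lemma}
\begin{proof}
If $q^j\leq\sqrt x$, then \eqref{uppereq} and \eqref{Beq} give
\begin{equation*}
\frac{Z_{q^j}}Z\leq\frac{2.501L}{\varphi(q^j)(L/2-2.63-2\eta)}\leq\frac{9.4}{\varphi(q^j)}.
\end{equation*}
These terms contribute at most $9.4Z\sum_{q\geq37}(q-1)^{-2}<0.061Z$. For the others, comparison with an integral gives
\begin{equation}\label{tail}
\sum_{q\geq q_0}\ \sum_{j\geq2,\ q^j>\sqrt x}q^{-j}\leq\frac{q_0}{q_0-1}\sum_{\substack{m\geq3\\m\text{ odd}}}\min(m^{-2},x^{-1/2})\leq\frac{q_0}{q_0-1}x^{-1/4}
\end{equation}
for $q_0\geq3$. As $|I|\leq1.85L\eta Z$ and $\eta\leq0.086L$, they contribute less than $0.009Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fivethm}]
By \cite{OHP} we may assume that $N>4\cdot10^{18}$. Take
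\begin{equation*}
x=N-2,\qquad z=\max(36,x^{1/36}),\qquad Y=\tfrac12(L-2.63-2\eta),\qquad t=Y/\eta.
\end{equation*}
Then \eqref{range} holds, $Y\geq16.1$, $4.49\leq t\leq17$ and $L/Y\leq2+2.734/t$. By Lemma \ref{primelem}(c),
\begin{align*}
M:=\sum_{z<q\leq y}\frac{1-\log q/Y}{q-1}&\leq0.0064+\frac1Y\int_\eta^Y\Big(\log\frac v\eta+0.003+\frac{2e^{-v/2}}v\Big)dv\\
&\leq\log t+\frac1t-0.978.
\end{align*}

For $n=1$ we have $B\geq2Y$. So \eqref{vareq} and Proposition \ref{lowerprop} give
\begin{equation*}
\sum_{z<q\leq y}q\Big(1-\frac{\log q}Y\Big)\Delta_q^2\leq AZ^2,\qquad A=\frac{5L}{4Y}-1.
\end{equation*}
By Cauchy--Schwarz,
\begin{equation*}
\frac1Z\sum_{\substack{z<q\leq y\\q\nmid N}}\Big(1-\frac{\log q}Y\Big)Z_q\leq M+\sqrt{AM}\leq\frac{3M+A}2.
\end{equation*}
Also $\pi(y)\leq\sqrt x<10^{-4}Z$. Lemmas \ref{weightlem} and \ref{powerlem} now produce a prime $p\leq N-2$ with
\begin{equation*}
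\Omega(N-p)\leq1.001\Big(\frac LY+\frac{3M+A}2+0.07\Big)\leq1.001\Big(1.353+\frac32\log t+\frac{5.943}t\Big).
\end{equation*}
The right side is increasing for $t\geq4$, and is less than $5.96$ at $t=17$.
\end{proof}

\begin{remark}
If $N\geq e^{84}$, we may take $x=\sqrt N$ instead. This adds $L/Y$ to the bound, and gives a prime $p\leq\sqrt N$ with $\Omega(N-p)\leq8$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{smallthm}]
Put
\begin{equation}\label{params}
x=100kN^{1/k},\qquad y=N^{1/(k+1)},\qquad\delta=\frac Yk+\log k,\qquad L'=\log\frac x{100}=Y+\delta,
\end{equation}
and let $\nu=\log(40k)$. Minimising over $k$ shows that $\delta\geq1+\log Y$. If $x>N-2$, the result follows from Theorem \ref{fivethm}, so assume that $x\leq N-2$. The first term in Lemma \ref{weightlem} is at most $k+1$. It therefore suffices to show that the second term, say $W$, is at most $3\log\nu+9$.

\emph{Case 1: $L\leq36\nu$.} Let $\mathcal T$ consist of all primes in $I=(0,x]$. If $y<3$ then $W=0$, so let $y\geq3$. Then $x\geq300$ and $\delta\geq1.094$. By Lemma \ref{primelem}(a),
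\begin{equation*}
Z-\pi(y)\geq\frac xL\Big(1-0.0126e^{-\delta}\Big(1+\frac{\delta+4.61}Y\Big)\Big)\geq\frac x{1.03L}.
\end{equation*}
For $n<x$ coprime to $N$, the Brun--Titchmarsh inequality \cite[Theorem 2]{MV} states that $Z_n\leq2x/(\varphi(n)\log(x/n))$. We use this for $n=q$, noting that $1-\log q/Y\leq\log(x/q)/L$, and also for higher powers $n\leq\sqrt x$. The remaining powers are covered by \eqref{tail}. Hence
\begin{align*}
W&\leq1.03\Big(\sum_{3\leq q\leq x}\frac2{q-1}+\sum_{q\geq3}\frac4{(q-1)^2}+\frac32Le^{-L/4}\Big)\\
&\leq1.03\Big(2\log L+1.63+\frac32Le^{-L/4}\Big).
\end{align*}
Treating $L\leq40$ and $L>40$ separately, we see that the last bracket is at most $2\log(36\nu)+1.64$. Thus $W\leq2.06\log\nu+9.08<3\log\nu+9$.

\emph{Case 2: $L>36\nu$.} Here $L>132.7$, so $L\leq1.036L'$. Take $z=x^{1/(10\nu)}$. Then $\eta>3.6$ and \eqref{range} holds, so we may use $\mathcal T=\mathcal S(x,z)\cap I$. If $y\leq z$, then every $p\in\mathcal T$ has $\Omega(N-p)\leq k+1$. So let $y>z$. By Proposition \ref{lowerprop} and Lemma \ref{primelem},
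\begin{equation*}
\frac{\pi(y)}Z\leq0.39\frac{\eta L}Ye^{-\delta}<0.0055.
\end{equation*}
For the last step, use $\eta<Y$ if $\delta\geq L'/10$. Otherwise use $Y>0.9L'$ and $e^\delta\geq eY$. In both cases we also have $\delta\geq5$.

Let $z<q\leq y$ with $q\nmid N$, and put $h=L'-\log q\geq\delta$. Then $1-\log q/Y\leq h/L'$ and $q\leq0.002|I|$. For $3\leq z'\leq z$ we have $\mathcal S(x,z)\subseteq\mathcal S(x,z')$, so \eqref{uppereq} gives
\begin{equation*}
\Big(1-\frac{\log q}Y\Big)\frac{Z_q}Z\leq\frac{2.6}{q-1}\cdot\frac{hV(z')}{(h-2s(z'))V(z)}
\end{equation*}
whenever $h>2s(z')$. If $h\geq4\eta$, take $z'=z$; the last factor is then at most $1+4\eta/h$. If $h<4\eta$, take $z'=e^{h/4}>3$. By Lemma \ref{primelem}(d) and (e), the last factor is then at most
\begin{equation*}
\frac{1.475\eta}{1.185h/4}\cdot\frac h{h/2-0.14}\leq\frac{10.6\eta}h.
\end{equation*}
Together with Lemma \ref{powerlem}, this shows that
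\begin{equation}\label{Weq}
W\leq1.006\Big(0.07+2.6\sum_{z<q\leq y}\frac1{q-1}\Big(1+\frac{10.6\eta}{L'-\log q}\Big)\Big).
\end{equation}

By Lemma \ref{primelem}(c), $\sum_{z<q\leq x}1/(q-1)\leq\log(10\nu)+0.01$. Next, the function $1/(u\log u\,(L'-\log u))$ decreases on $[z,y]$. Partial summation with $\theta(u)<1.0012u$, and the bound $Y/\delta\leq k$, give
\begin{align*}
\sum_{z<q\leq y}\frac\eta{(q-1)(L'-\log q)}&\leq1.03\eta\Big(\frac1{\eta(L'-\eta)}+\frac1{L'}\log\frac{Y(L'-\eta)}{\eta\delta}\Big)\\
&\leq\frac{1.03\cdot1.036}{10\nu}\big(0.29+\log(10\nu k)\big)\leq0.12.
\end{align*}
Here we used that $0.29+\log(10\nu k)\leq\nu+\log\nu-1.096\leq1.123\nu$. Substituting into \eqref{Weq}, and recalling that $\log\nu>1.305$, we obtain
\begin{equation*}
W\leq2.616\log\nu+9.45<3\log\nu+9.\qedhere
\end{equation*}
\end{proof}

\section{The asymptotic result}\label{sectasym}
When $q$ is close to $x$, the progression modulo $q$ is short, and the upper bound sieve cannot exploit the conditions at primes near $z$. We compensate by allowing one prime factor in each of a few ranges below $z$. This enlarges $\mathcal T$, while the ranges lying beyond the reach of the upper bound sieve do not affect the bound for $Z_q$.

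\begin{proof}[Proof of Theorem \ref{asymthm}]
Keep the notation \eqref{params}. By Theorems \ref{smallthm} and \ref{fivethm}, we may assume that $k$ is large and $x\leq N-2$. Then $x$ and $\delta$ are large too. All implied constants below are absolute. Note that
\begin{equation}\label{Ldelta}
L\leq(k+1)\delta+5\ll e^{2\delta}.
\end{equation}

Take $z=x^{1/20}$ and $t_j=2^{2^j}$. Let $J$ be the largest positive integer with $\eta e^{-t_J}\geq10\delta$, or $J=0$ if there is none. By \eqref{Ldelta}, $J\ll\log\log\log k$. For $1\leq j\leq J$, put
\begin{equation*}
\mathcal Q_j=\{\ell:\eta e^{-t_j}<\log\ell\leq\eta e^{-t_{j-1}}\},\qquad\sigma_j=\sum_{\ell\in\mathcal Q_j}\frac1\ell=t_j-t_{j-1}+O(1/\delta).
\end{equation*}
Since $t_1\cdots t_i=t_{i+1}/4$, we have
\begin{equation}\label{sigmaeq}
\prod_{j\leq i}\sigma_j\asymp\prod_{j\leq i}(1+\sigma_j)\asymp t_{i+1}\qquad(0\leq i\leq J).
\end{equation}

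Let $\mathcal T$ be the set of primes $p\in(\sqrt x,x]$ with the following two properties. First, $p\equiv a_\ell\pmod\ell$ holds for exactly one $\ell$ in each $\mathcal Q_j$, and for no other $\ell\mid P$. Second, $\ell^2\nmid N-p$ for all $\ell\in\bigcup_j\mathcal Q_j$. Define $Z$ and $Z_n$ as in Lemma \ref{weightlem}, with $I=(0,x]$.

\emph{A lower bound for $Z$.} Fix the product $m$ of the $J$ chosen primes, and note that $m\leq z$. Sift the primes in the corresponding class modulo $m$ by the primes dividing $P/m$, using the linear lower bound sieve of level $z^5$ \cite[Chapter 8]{HR}. The main term is $\gg x/(mL^2)$. After summing over $m$, each modulus in the remainder is at most $x^{3/10}$, and occurs at most as often as it has divisors. The Bombieri--Vinogradov theorem and Cauchy--Schwarz bound the total remainder by $O(x/L^3)$. The second property removes $O(xe^{-10\delta}+z)=O(x/L^3)$ primes. Therefore
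\begin{equation}\label{Zlow}
Z\gg t_{J+1}x/L^2.
\end{equation}

We also have $\pi(y)\leq Z/2$. If $\delta\geq3\log L$, this holds because $y\leq x/L^3$. Otherwise $Y\gg L$ and $t_{J+1}\gg\log L$, while $e^\delta\geq eY$ gives $\pi(y)\ll x/L^2$.

\emph{An upper bound for $Z_q$.} Let $z<q\leq y$ with $q\nmid N$. Put $h=L'-\log q\geq\delta$ and $z'=\min(z,e^{h/10})$, so that $\log z'\asymp h$. Let $i=i(q)$ be the number of $j$ with $1\leq j\leq J$ and $\eta e^{-t_j}\geq\log z'$. Then
\begin{equation}\label{hrange}
Le^{-t_{i+1}}\ll h\leq L.
\end{equation}
This follows from the definition of $i$ if $i<J$, and from the maximality of $J$ if $i=J$.

For $p\in\mathcal T$, let $m'$ be the product of the chosen primes not exceeding $z'$. These lie in distinct sets $\mathcal Q_j$ with $j>i$. By the rapid growth of $t_j$, all but the two largest have product at most $z'$, so $m'\leq z'^3$. Also $\sum_{\ell\mid m'}1/\ell\ll1$.

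Given $m'$, the primes $p\in\mathcal T$ with $q\mid N-p$ lie in one class modulo $qm'$. They avoid two classes modulo every odd $\ell\leq z'$ with $\ell\nmid m'$. Since $x/(qm')\geq z'^7$, the upper bound sieve \cite[Theorem 2.2]{HR} shows that there are $\ll x/(qm'h^2)$ of them. Summing over $m'$ and using \eqref{sigmaeq} and \eqref{Zlow}, we find that
\begin{equation*}
Z_q\ll\frac x{qh^2}\prod_{i<j\leq J}(1+\sigma_j)\ll\frac{L^2}{qh^2t_{i+1}}Z.
\end{equation*}
As $1-\log q/Y\leq h/L'$, it follows that
\begin{equation*}
\sum_{\substack{z<q\leq y\\q\nmid N}}\Big(1-\frac{\log q}Y\Big)\frac{Z_q}Z\ll\sum_{i=0}^J\frac1{t_{i+1}}\sum_{\substack{z<q\leq y\\i(q)=i}}\frac L{qh}.
\end{equation*}
Since $\log q\asymp L$, Chebyshev's estimate shows that each dyadic range of $h$ contributes $O(1)$ to the inner sum. By \eqref{hrange} there are $O(t_{i+1})$ such ranges. The whole expression is therefore $O(J+1)$.

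Finally, the primes $q\leq z$ contribute at most $JZ$ to the double sum in Lemma \ref{weightlem}, and higher powers of primes $q>z$ contribute $O(x/z)=O(Z)$. That lemma now gives a prime $p\leq x$ with $\Omega(N-p)\leq k+O(J+1)$.
\end{proof}

\section{Possible improvements}\label{sectimp}
\subsection{Removing the triple logarithm}
The natural goal is $\Omega(N-p)\leq k+O(1)$, which we have not been able to prove. The obstacle is the factor $(L/h)^2$ lost by the upper bound sieve when $q$ is close to $x$, of which Richert's weight recovers one power. If the loss could be reduced to $(L/h)^{2-c}$ on average over $q$, for some $c>0$, then the sum over $q$ would be bounded without using the sets $\mathcal Q_j$.

\subsection{Fewer than five prime factors}
With the present constants, the proof of Theorem \ref{fivethm} would give four prime factors if Proposition \ref{lowerprop} were available with $z$ near $x^{1/16}$. The hardest range is that of moderate $N$, where the sieve level has just exceeded $R$ but the bilinear estimates are still weak. Verifying zeros for more odd square-free conductors, even to a modest height, would help most here.

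\begin{thebibliography}{99}
\bibitem{BV} M. B. Barban and P. P. Vehov, \emph{On an extremal problem}, Trudy Moskov. Mat. Ob\v s\v c. 18 (1968), 83--90.
\bibitem{BMOR} M. A. Bennett, G. Martin, K. O'Bryant and A. Rechnitzer, \emph{Counting zeros of Dirichlet $L$-functions}, Math. Comp. 90 (2021), 1455--1482.
\bibitem{Bombieri} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18, 2nd ed., 1987.
\bibitem{Cai} Y. C. Cai, \emph{Chen's theorem with small primes}, Acta Math. Sin. (Engl. Ser.) 18 (2002), 597--604.
\bibitem{Chen} J. R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica 16 (1973), 157--176.
\bibitem{FH} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000), 335--350.
\bibitem{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
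\bibitem{GLLSY} Z. Guo, N. Z. Li, Z. Luo, Z. Shen and Z. Yan, \emph{An explicit threshold for $1+1.70$ in Goldbach's problem and a bound for all even integers}, arXiv:2612.04463.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{Helfgott} H. A. Helfgott, \emph{The ternary Goldbach problem}, arXiv:1501.05438.
\bibitem{Irving} A. J. Irving, \emph{Almost-prime values of polynomials at prime arguments}, Bull. Lond. Math. Soc. 47 (2015), 593--606.
\bibitem{JS} D. R. Johnston and V. V. Starichkova, \emph{Some explicit results on the sum of a prime and an almost prime}, first posted on arXiv in August 2022.
\bibitem{LS1} N. Z. Li and Z. Shen, \emph{The global $1+2$ Goldbach conjecture}, Zenodo, November 2026, doi:10.5281/zenodo.24603388.
\bibitem{LS2} N. Z. Li and Z. Shen, \emph{Improved sieve for the finite range of the $1+2$ Goldbach problem}, arXiv:2612.02559.
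\bibitem{RLi} R. Li, \emph{A remark on large even integers of the form $p+P_3$}, arXiv:2403.09691.
\bibitem{McCurley} K. S. McCurley, \emph{Explicit zero-free regions for Dirichlet $L$-functions}, J. Number Theory 19 (1984), 7--32.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.
\bibitem{OHP} T. Oliveira e Silva, S. Herzog and S. Pardi, \emph{Empirical verification of the even Goldbach conjecture and computation of prime gaps up to $4\cdot10^{18}$}, Math. Comp. 83 (2014), 2033--2060.
\bibitem{Platt} D. J. Platt, \emph{Numerical computations concerning the GRH}, Math. Comp. 85 (2016), 3009--3027.
\bibitem{Ram95} O. Ramar\'e, \emph{On \v Snirel'man's constant}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 645--706.
\bibitem{Ram15} O. Ramar\'e, \emph{Explicit estimates on several summatory functions involving the Moebius function}, Math. Comp. 84 (2015), 1359--1387.
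\bibitem{RZ} O. Ramar\'e and S. Zuniga-Alterman, \emph{An $L^2$-bound for the Barban--Vehov weights}, arXiv:2405.12662.
\bibitem{Renyi} A. R\'enyi, \emph{On the representation of an even number as the sum of a single prime and a single almost-prime number}, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948), 57--78.
\bibitem{Richert} H.-E. Richert, \emph{Selberg's sieve with weights}, Mathematika 16 (1969), 1--22.
\bibitem{RS62} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.
\bibitem{RS75} J. B. Rosser and L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$}, Math. Comp. 29 (1975), 243--269.
\end{thebibliography}

\end{document}
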